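\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\Dens}{\mathscr{M}(\rd;\mass)}
\newcommand{\dv}{\mathrm{div}\,}

\title[Uniqueness for Keller-Segel models]{Uniqueness for Keller-Segel models\\
without regularity of the drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carrillo, Lisini and Mainini on the
uniqueness of nonnegative, integrable and bounded solutions to the Keller-Segel
system. It applies to the fully parabolic and to the parabolic-elliptic model in
every dimension. Two densities are compared in the $L^2$ norm weighted by the
inverse of their sum. With this weight only the difference of the two drifts
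enters the estimate, so no regularity theory for the chemoattractant is needed.
As a by-product, the original assumptions on the second moment, on the Fisher
information and on the derivatives of the initial concentration are removed.
\end{abstract}

\maketitle

\section{Introduction}

In normalized variables, the Keller-Segel (KS) system on $\rd$, $d\ge1$, reads
\begin{equation}\label{ks}
\left\{\begin{array}{rl}
\partial_t\rho&=\Delta\rho-\dv(\rho\nabla v),\\[2mm]
\eps\partial_t v&=\Delta v+\rho-\alpha v.
\end{array}\right.
\end{equation}
It describes a density of cells $\rho$ that diffuse and climb the gradient of the
concentration $v$ of a chemical which they emit. The constant $\alpha\ge0$
measures the degradation of the chemical. The system is fully parabolic when
$\eps>0$, while $\eps=0$ gives the parabolic-elliptic model
\begin{equation}\label{pe}
\left\{\begin{array}{l}
\partial_t\rho=\Delta\rho-\dv(\rho\nabla v),\\[2mm]
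-\Delta v+\alpha v=\rho.
\end{array}\right.
\end{equation}
In \eqref{pe} it is understood that $\nabla v=\nabla\mathcal B_{\alpha,d}\ast\rho$,
where $\mathcal B_{\alpha,d}$ is the Bessel kernel if $\alpha>0$ and the
Newtonian kernel if $\alpha=0$.

Carrillo, Lisini and Mainini \cite{CLM} proved that each of these systems has at
most one bounded solution with given initial datum. Our purpose is to obtain
their result by an elementary computation. We begin with the class of solutions.
Let $T>0$ and $Q_T:=(0,T)\times\rd$, and let $\Dens$ be the set of nonnegative
functions in $L^1(\rd)$ with integral $\mass$. We write $\|\cdot\|_p$ for the
norm of $L^p(\rd)$.

\begin{definition}\label{def1}
A curve $\rho:[0,T]\to\Dens$ is a bounded solution to \eqref{pe} with initial
datum $\rho^0$ if
\begin{itemize}
\item[\it i)] $\rho\in L^\infty(Q_T)$, $\rho(0)=\rho^0$, and
$t\mapsto\int_{\rd}\rho(t)\varphi\,dx$ is continuous on $[0,T]$ for every
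$\varphi\in C_c^\infty(\rd)$,
\item[\it ii)] the first equation of \eqref{pe}, with
$\nabla v(t)=\nabla\mathcal B_{\alpha,d}\ast\rho(t)$, is satisfied in
$\mathcal D'(Q_T)$.
\end{itemize}
\end{definition}

\begin{definition}\label{def2}
Let $\eps>0$. A pair $(\rho,v)$, with $\rho:[0,T]\to\Dens$ and
$v\in L^2((0,T);W^{1,2}(\rd))$, is a bounded solution to \eqref{ks} with initial
datum $(\rho^0,v^0)$ if
\begin{itemize}
\item[\it I)] $\rho$ has property {\it i)} of {\rm Definition \ref{def1}},
\item[\it II)] both equations of \eqref{ks} are satisfied in $\mathcal D'(Q_T)$,
and $v(0)=v^0$.
\end{itemize}
\end{definition}

The last condition makes sense because the second equation forces
$v\in C([0,T];L^2(\rd))$, see Section \ref{sec:prel}. The definitions in
\cite{CLM} require in addition that $\rho$ have bounded second moment and that
$\int_{Q_T}|\nabla\rho|^2/\rho<+\infty$. Hence every bounded solution in the
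sense of \cite{CLM} is a bounded solution in our sense. We prove the following
two statements, for all $d\ge1$ and $\alpha\ge0$.

\begin{theorem}\label{main1}
For every $\rho^0\in\Dens\cap L^\infty(\rd)$, system \eqref{pe} has at most one
bounded solution on $[0,T]$ with initial datum $\rho^0$.
\end{theorem}

\begin{theorem}\label{main2}
Let $\eps>0$. For every $\rho^0\in\Dens\cap L^\infty(\rd)$ and $v^0\in L^2(\rd)$,
system \eqref{ks} has at most one bounded solution on $[0,T]$ with initial datum
$(\rho^0,v^0)$.
\end{theorem}

These contain the main results of \cite{CLM}, Theorems 1.3 and 1.4 there, the
second of which assumes $v^0\in W^{1,2}(\rd)\cap W^{2,\infty}(\rd)$. They also
contain the uniqueness part of the refinement \cite[Theorem 5.1]{CLM}, where
$W^{2,\infty}$ is replaced by a Zygmund class. Both will follow from the
stability estimate of Theorem \ref{th:stab}. Our argument uses the linearity of
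the diffusion, and we do not address the further results of \cite{CLM} on
evolution variational inequalities, convexity of the free energy and nonlinear
diffusions.

Let us compare with the earlier approaches to uniqueness. The proof in
\cite{CLM}, in the tradition of Yudovich \cite{Y} and Loeper \cite{L},
differentiates the Wasserstein distance. It relies on the displacement convexity
of the entropy, on a comparison between $W_2$ and $\dot H^{-1}$, and on a
log-Lipschitz bound for $\nabla v$ drawn from regularity theory in Zygmund
spaces. The $\dot H^{-1}$ method, used in \cite{BRB} for parabolic-elliptic
models with degenerate diffusion, needs Calder\'on-Zygmund bounds on $D^2v$ and
again Yudovich's argument. A third approach is to pass to the mild formulation,
estimate the drift and the heat semigroup in suitable Lebesgue norms, and iterate
a short-time contraction. It can be adapted to bounded solutions when
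$\nabla v^0$ is bounded. In the plane, combined with DiPerna-Lions
renormalization, it even reaches unbounded free energy solutions \cite{EM,CM}.

All three approaches have to control the transport of $\rho_1-\rho_2$ by the drift
of one of the two solutions, and this calls for an estimate of that drift. The
step disappears if one works with
\begin{equation}\label{E}
E(\rho_1,\rho_2):=\int_{\rd}\frac{(\rho_1-\rho_2)^2}{\rho_1+\rho_2}\,dx.
\end{equation}
Indeed, integrating by parts and completing a square, we will find
\begin{equation}\label{formal}
\frac{d}{dt}E(\rho_1,\rho_2)\le\frac12\int_{\rd}|\nabla v_1-\nabla v_2|^2\rho_1\,dx
\end{equation}
in integrated form. For bounded densities $E$ controls $\rho_1-\rho_2$ in
$L^1\cap L^2$, and this suffices to close the estimate by the usual Gronwall
lemma.

The principle behind \eqref{formal} is known. The cancellation of the drift in
symmetric distances of entropy type goes back to Gajewski \cite{G}, see also
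\cite{CJ}. Bogachev, R\"ockner and Shaposhnikov \cite{BRS} bounded the relative
entropy and the total variation distance between solutions of two Fokker-Planck
equations by the weighted $L^2$ distance of the drifts, with applications to
nonlinear equations; \eqref{formal} is a variant of their inequality. Closest to
this note is the recent work of J\"ungel, Nguyen and Sun \cite{JNS}. They couple
the Hellinger distance with an interaction energy to prove stability for nonlocal
cross-diffusion systems on the torus, by means of a renormalized formulation in an
entropy-Fisher class. Adding a small constant to the densities, as we do below, is
also a customary device in this literature. Our contribution is the observation
that this principle gives the whole uniqueness theorem of \cite{CLM}, and that for
the rational expression \eqref{E} it can be justified by plain mollification. None
of the results just mentioned is used in the proof.

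Section \ref{sec:prel} collects three elementary inequalities. The stability
estimate and the two theorems are proved in Section \ref{sec:main}.

\section{Preliminary facts}\label{sec:prel}

\subsection{Basic elliptic and parabolic estimates}

The field $K:=\nabla\mathcal B_{\alpha,d}$ satisfies $|K(x)|\le c_d|x|^{1-d}$.
This is explicit if $\alpha=0$. If $\alpha>0$, it follows by differentiating
$\mathcal B_{\alpha,d}(x)=\int_0^\infty e^{-\alpha s}(4\pi s)^{-d/2}e^{-|x|^2/4s}\,ds$
and using $e^{-\alpha s}\le1$. Therefore $K':=K\mathbf 1_{\{|x|<1\}}$ is
integrable and $K'':=K-K'$ is bounded. For $\rho\in\Dens$ with $\rho\le M$ and
$f\in L^1\cap L^2(\rd)$, Young's convolution inequality gives
\begin{equation}\label{elliptic}
\int_{\rd}|K\ast f|^2\rho\,dx\le
2M\|K'\|_1^2\,\|f\|_2^2+2\mass\|K''\|_\infty^2\,\|f\|_1^2 .
\end{equation}

For $\eps>0$ we only need the energy inequality. Recall that if
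$w\in L^2((0,T);W^{1,2}(\rd))$ and $\partial_tw\in L^2((0,T);W^{-1,2}(\rd))$, then
$w\in C([0,T];L^2(\rd))$ and $\|w\|_2^2$ is absolutely continuous with derivative
$2\langle\partial_tw,w\rangle$, see \cite[Chapter III, Lemma 1.2]{T}. This applies
to any $w\in L^2((0,T);W^{1,2}(\rd))$ solving
$\eps\partial_tw=\Delta w-\alpha w+f$ with $f\in L^2(Q_T)$, and it yields
\begin{equation}\label{parabolic}
\eps\|w(t)\|_2^2+2\int_0^t\|\nabla w\|_2^2\,ds\le
\eps\|w(0)\|_2^2+\int_0^t\big(\|f\|_2^2+\|w\|_2^2\big)\,ds .
\end{equation}

\subsection{The triangular discrimination}

In \eqref{E} the integrand is set to zero where $\rho_1=\rho_2=0$. The quantity
$E$ is known in information theory as the triangular discrimination \cite{To}. For
$\rho_1,\rho_2\in\Dens$ it is at most $2\mass$. If moreover $\rho_1,\rho_2\le M$,
then
\begin{equation}\label{control}
\|\rho_1-\rho_2\|_1^2\le2\mass\,E(\rho_1,\rho_2),\qquad
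\|\rho_1-\rho_2\|_2^2\le2M\,E(\rho_1,\rho_2),
\end{equation}
by the Cauchy-Schwarz inequality and by $\rho_1+\rho_2\le2M$, respectively.

\section{Bounded solutions: stability and uniqueness}\label{sec:main}

Consider two bounded solutions with mass $\mass$, either $(\rho_1,v_1)$ and
$(\rho_2,v_2)$ of \eqref{ks} if $\eps>0$, or $\rho_1$ and $\rho_2$ of \eqref{pe}
if $\eps=0$. Let $M>0$ be a bound for both densities in $L^\infty(Q_T)$. By weak
continuity, $\rho_i(t)\le M$ for every $t\in[0,T]$. We set
\[
E(t):=E(\rho_1(t),\rho_2(t)),\qquad
D^2(t):=E(t)+\frac{\eps M}{4}\|v_1(t)-v_2(t)\|_2^2,
\]
where the last term is omitted if $\eps=0$.

\begin{theorem}\label{th:stab}
There is a constant $C$, depending only on $M$ and $\eps$ if $\eps>0$, and only on
$M$, $\mass$ and $d$ if $\eps=0$, such that
\begin{equation}\label{stab}
D^2(t)\le e^{Ct}D^2(0)\qquad\text{for every }t\in[0,T].
\end{equation}
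\end{theorem}

\begin{proof}
We first note that
\begin{equation}\label{finite}
\int_{Q_T}|\nabla v_i|^2\rho_i\,dx\,dt<+\infty,\qquad i=1,2.
\end{equation}
For $\eps>0$ this holds because $\nabla v_i\in L^2(Q_T)$, and for $\eps=0$ it is
\eqref{elliptic} with $f=\rho=\rho_i(t)$. In particular, the fluxes
$J_i:=\rho_i\nabla v_i$ belong to $L^2(Q_T)$, and
\begin{equation}\label{linear}
\partial_t\rho_i=\dv(\nabla\rho_i-J_i).
\end{equation}

\vskip6pt
{\it Step 1: A weighted $L^2$ estimate.}
Fix $\delta>0$ and put
\[
u:=\rho_1-\rho_2,\qquad \sigma:=\rho_1+\rho_2+\delta,\qquad h:=\frac u\sigma,
\qquad R:=(1-h)J_1-(1+h)J_2,
\]
so that $|h|\le1$. We claim that, for every $t\in[0,T]$,
\begin{equation}\label{delta}
\int_{\rd}\frac{u(t)^2}{\sigma(t)}\,dx\le\int_{\rd}\frac{u(0)^2}{\sigma(0)}\,dx
+\frac12\int_0^t\!\int_{\rd}\frac{|R|^2}{\sigma}\,dx\,ds .
\end{equation}

Replace for the moment $\rho_i$ and $J_i$ by their convolutions in $x$ with a
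standard nonnegative mollifier, and define $u,\sigma,h,R$ accordingly. Equation
\eqref{linear} is preserved. Now $\rho_i$ and $J_i$ lie in
$L^2((0,T);W^{2,2}(\rd))$, so $\rho_i\in W^{1,2}((0,T);L^2(\rd))$. Since
$\sigma\ge\delta$, both $h(t)$ and $h(t)^2$ lie in $W^{1,2}(\rd)$. We may thus use
the chain rule and integrate by parts. As
$\nabla u-h\nabla\sigma=\sigma\nabla h$, we obtain for a.e.\ $t$
\begin{align*}
\frac{d}{dt}\int_{\rd}\frac{u^2}{\sigma}\,dx
&=\int_{\rd}\big(2h\,\partial_tu-h^2\,\partial_t\sigma\big)\,dx\\
&=-2\int_{\rd}\nabla h\cdot\big[(\nabla u-J_1+J_2)-h(\nabla\sigma-J_1-J_2)\big]\,dx\\
&=\int_{\rd}\big(-2\sigma|\nabla h|^2+2\,\nabla h\cdot R\big)\,dx
\ \le\ \frac12\int_{\rd}\frac{|R|^2}{\sigma}\,dx .
\end{align*}
Integration in time gives \eqref{delta} for the mollified functions.

No derivatives appear in \eqref{delta}, so the mollification is easily removed.
The first two integrals converge because $u^2/\sigma$ is a Lipschitz function of
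$(\rho_1,\rho_2)$, with partial derivatives $\pm2h-h^2$, and the mollified
densities converge in $L^1(\rd)$ at each time. The last one converges because the
mollified fluxes converge in $L^2(Q_T)$, while their coefficients
$(1\mp h)/\sqrt\sigma$ are bounded by $2/\sqrt\delta$ and converge a.e. This
proves the claim.

\vskip6pt
{\it Step 2: Cancellation of the drift.}
Let $\delta\downarrow0$ in \eqref{delta}. The first two integrals increase to
$E(t)$ and $E(0)$. By the Cauchy-Schwarz inequality,
\[
\frac{|R|^2}{\sigma}\le\frac{4\,(\rho_1|\nabla v_1|+\rho_2|\nabla v_2|)^2}{\sigma}
\le4\big(\rho_1|\nabla v_1|^2+\rho_2|\nabla v_2|^2\big),
\]
which is integrable by \eqref{finite}. Where $\rho_1+\rho_2=0$ we have $R=0$.
Elsewhere $1-h\to2\rho_2/(\rho_1+\rho_2)$ and $1+h\to2\rho_1/(\rho_1+\rho_2)$, so
the two drifts receive the same coefficient in the limit:
\[
\frac{|R|^2}{\sigma}\ \longrightarrow\
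\frac{4\rho_1^2\rho_2^2}{(\rho_1+\rho_2)^3}\,|\nabla v_1-\nabla v_2|^2
\le\rho_1|\nabla v_1-\nabla v_2|^2 .
\]
By dominated convergence,
\begin{equation}\label{key}
E(t)\le E(0)+\frac12\int_0^t\!\int_{\rd}|\nabla v_1-\nabla v_2|^2\rho_1\,dx\,ds
\qquad\text{for every }t\in[0,T].
\end{equation}

\vskip6pt
{\it Step 3: Conclusion.}
If $\eps>0$, then $w:=v_1-v_2$ satisfies \eqref{parabolic} with $f=u$. Multiply
that inequality by $M/4$ and add it to \eqref{key}. Since $\rho_1\le M$, the last
term of \eqref{key} is absorbed, and \eqref{control} leaves us with
\[
D^2(t)\le D^2(0)+\frac M4\int_0^t\big(2ME+\|w\|_2^2\big)\,ds
\le D^2(0)+\max\Big\{\frac{M^2}2,\frac1\eps\Big\}\int_0^tD^2\,ds .
\]
If $\eps=0$, then $D^2=E$ and $\nabla v_1-\nabla v_2=K\ast u$. Inserting
\eqref{elliptic} and \eqref{control} in \eqref{key}, we get
\[
D^2(t)\le D^2(0)+2\big(M^2\|K'\|_1^2+\mass^2\|K''\|_\infty^2\big)\int_0^tD^2\,ds .
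\]
In both cases $D^2$ is bounded on $[0,T]$, and Gronwall's lemma gives
\eqref{stab}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
If the two solutions have the same initial datum, then $D^2(0)=0$, and
\eqref{stab} shows that $D^2$ vanishes on $[0,T]$. Hence $\rho_1=\rho_2$ by
\eqref{control}, and also $v_1=v_2$ when $\eps>0$.
\end{proof}

\end{document}
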